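\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\calclayout

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}

\newcommand{\bk}{\mathbf k}
\newcommand{\br}{\mathbf r}
\newcommand{\bj}{\mathbf j}
\newcommand{\bm}{\mathbf m}
\newcommand{\be}{\mathbf e}
\newcommand{\sr}{\mathsf r}
\newcommand{\sN}{\mathsf N}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fo}{\mathfrak o}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Br}{Br}
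\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rec}{rec}

\title[Semi-integral curves on toric varieties]{A short proof of Manin's conjecture for semi-integral curves on toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Lehmann and Tanimoto proved log Manin's conjecture for Campana rational curves and for $\mathbb A^1$-curves on split toric varieties over finite fields. We obtain both theorems from a single application of dominated convergence to a sum of lattice point counts. The argument needs no moduli spaces, analytic continuation or error estimates. It also gives the Campana asymptotic without averaging over degrees, with a periodic leading constant that never vanishes.
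\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Manin's conjecture predicts how many rational points of bounded height lie on a Fano variety (\cite{FMT, Peyre}). Its logarithmic versions prescribe how the points may meet a boundary divisor. Integral points avoid the boundary outside a fixed finite set of places (\cite{Wilsch, Santens}), while Campana points may meet it anywhere, but only with high multiplicity (\cite{PSTVA, CLTBT}). Over $\mathbb F_q(t)$ these points become $\mathbb A^1$-curves and Campana rational curves.

In \cite{CLT26}, Chen, Lehmann and Tanimoto found asymptotic formulas for both kinds of curves on split toric varieties. The purpose of this paper is to give one short and elementary proof of their two counting theorems. No result of \cite{CLT26} is used.

\subsection{Main results}

Throughout, $X$ is a smooth projective split toric variety of dimension $n\geq 1$ and Picard rank $\rho$ over $\bk=\mathbb F_q$. Its open torus is $T$, and its invariant prime divisors are $\Delta_i$ for $i\in I$. By a \emph{curve} we mean a $\bk$-morphism $f:\PP^1\to X$ whose image meets $T$. In each of the two problems below, the degree is taken with respect to the log anticanonical class. It has values in a group $\sr\ZZ$, and $\sN(d)$ is the number of curves of degree $\sr d$ that satisfy the boundary conditions. The index $\sr$ and the volume $\alpha$ are defined in Section~\ref{subsec:data}.

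\subsubsection*{Campana rational curves}

Fix positive integers $m_i$ with least common multiple $m$, and put $\Delta_\bm=\sum_i(1-1/m_i)\Delta_i$. The Campana condition asks that every point of $f^*\Delta_i$ have multiplicity at least $m_i$.

\begin{theo}[Theorem~\ref{theo:Campana} and Proposition~\ref{prop:Brauer}]\label{theo:introCampana}
For Campana rational curves,
\[
\sN(d)\sim \mathsf c(d)\,q^{\sr d}(\sr d)^{\rho-1}\qquad (d\to\infty),
\]
where $\mathsf c(d)$ is positive and depends only on $d$ modulo $m$. The mean value of $\mathsf c(d)$ is
\[
\frac{\alpha q^n}{\prod_i m_i}\sum_{\fb\in\Br_1(X,\Delta_\bm)/\Br\bk(t)}\hat\tau(\fb),
\]
where $\hat\tau(\fb)$ is the Tamagawa number twisted by the Campana Brauer class $\fb$.
\end{theo}

Averaging over $m$ consecutive degrees gives \cite[Theorems 1.6 and 5.9]{CLT26}, including the positivity of the constant and its agreement with the Brauer sum of \cite[Conjecture 8.3]{CLTBT}. That the unaveraged count behaves periodically is noted in \cite[Remark 5.10]{CLT26}, where the observation is credited to Takloo-Bighash.

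\subsubsection*{$\mathbb A^1$-curves}

Fix $\cA\subset I$ and let $X^\circ=X\setminus\bigcup_{i\in\cA}\Delta_i$. A face of the Clemens complex is a subset $A\subset\cA$ with $\bigcap_{i\in A}\Delta_i\neq\emptyset$. We count the curves that send $\mathbb A^1$ into $X^\circ$ and miss $\Delta_i$ for all $i\in\cA\setminus A$.

\begin{theo}[Theorem~\ref{theo:A1}]\label{theo:introA1}
If $X^\circ$ is geometrically $\mathbb A^1$-connected and $A$ has no analytic obstruction, then
\[
\sum_{k\leq d}\sN(k)\sim\frac{\alpha q^n\tau_A}{1-q^{-\sr}}\,q^{\sr d}(\sr d)^{b-1}\qquad(d\to\infty),
\]
where $b=\rk\Pic(X^\circ)+|A|$ and $\tau_A>0$ is the Tamagawa number \eqref{eq:tauA}.
\end{theo}

This is \cite[Theorems 1.8 and 6.15]{CLT26}. Both theorems are special cases of Theorem~\ref{theo:main}, which allows Campana conditions along some divisors and integrality conditions along others.

\subsubsection*{The method of proof}

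An Euler product expresses the normalized number of curves of class $\br=(r_i)$ as
\[
\sum_{\bj}a_\bj\cdot\mathbf 1\big(r_i\geq j_i\text{ and }r_i\equiv j_i \bmod m_i\text{ for all }i\big),\qquad\text{with }\sum_\bj|a_\bj|<\infty .
\]
In \cite{CLT26} such a sum is estimated for each class separately. The main term depends on congruences, which are detected by twisted zeta functions and their analytic continuation. The error is small only when all the $r_i$ are large, so the nef cone has to be shrunk and the remaining classes bounded separately.

We sum over $\br$ first. Each $\bj$ then contributes a count of lattice points in a polytope, and this count is at most the total number of classes of the given degree. Dominated convergence finishes the proof. The constant appears as an average of the image of $\sum a_\bj x^\bj$ in the group ring of $\prod_i\ZZ/m_i\ZZ$. In that ring all the Euler factors have non-negative coefficients, which gives positivity. Characters and adelic integrals are needed only afterwards, to write the answer in the conjectured form.

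We do not reprove the class-by-class estimates of \cite{CLT26} or its geometric results on $\mathbb A^1$-connectedness, since the counting theorems do not require them.

\subsection{History}

\subsubsection*{Points and curves on toric varieties}

Batyrev and Tschinkel proved Manin's conjecture for toric varieties over number fields by harmonic analysis (\cite{BT98}). For split varieties over $\QQ$, Salberger and de la Bret\`eche used universal torsors (\cite{Sal98, Bre01}). The function field case is due to Bourqui (\cite{Bou03}, see also \cite{Bou11}). Over number fields, integral points on toric varieties are studied in \cite{Wilsch, Santens}, and Campana points and their generalizations in \cite{PS24, SS24, Moerman}. Faisant proved a motivic class-by-class result for Campana curves and indicated that his proof can be specialized to finite fields (\cite{Faisant}).

\subsubsection*{Origins of the argument}

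Lemma~\ref{lemm:param} is classical. It is the valuation-theoretic form of Cox's description of maps to a toric variety (\cite{Cox95}), and local degrees are described in this way in \cite{BT98, Bou03}. Dividing the Euler product by zeta functions is also standard: versions of Proposition~\ref{prop:zeta} appear in \cite{Bou11, Faisant, CLT26}. Exchanging the order of summation in a convolution is the proof of Wintner's mean value theorem (\cite{Wintner}). For curves without boundary conditions, Bourqui's combination of M\"obius inversion with sums over cones in \cite{Bou11} is the closest precedent. Our positivity argument replaces a comparison with Darmon points used in \cite{CLTBT, CLT26}. The appendix is an elementary split case of the correspondence between Brauer classes and automorphic characters in \cite{Loughran, SS24}, and ramified classes are discarded there for the same reason as in \cite{CLTBT, CLT26}.

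\section{Preliminaries}

\noindent{\bf Notation}: We write $\NN=\{0,1,2,\dots\}$ and $F=\bk(t)$. The letter $c$ denotes a closed point of $\PP^1$, with degree $|c|$, residue field $\bk_c$ of size $q_c=q^{|c|}$, local field $F_c$ and valuation ring $\fo_c$. Vectors are compared coordinatewise, and $\be_i$ is the $i$th standard basis vector.

\subsection{Toric varieties}

Let $M$ and $N$ be the character and cocharacter lattices of $T$. Let $\Sigma$ be the fan of $X$ and $v_i\in N$ the primitive ray generator of $\Delta_i$. We identify a cone of $\Sigma$ with the subset of $I$ that generates it, and we put $v(\br)=\sum_ir_iv_i$. The following facts are standard (\cite[Chapters 3, 4, 6 and 8]{CLS}).

\begin{itemize}
\item[(T1)] Each element of $N$ equals $v(\br)$ for a unique $\br\in\NN^I$ with $\supp\br\in\Sigma$.
\item[(T2)] For a maximal cone $\sigma$, the vectors $(v_i)_{i\in\sigma}$ form a basis of $N$. The dual characters are coordinates on an open chart $\mathbb A^n\subset X$. On this chart $\Delta_i$ is the $i$th coordinate hyperplane if $i\in\sigma$, and is empty otherwise.
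\item[(T3)] Intersection with the $\Delta_i$ identifies the lattice $N_1(X)_\ZZ$ of curve classes with $\ker(v:\ZZ^I\to N)$. The nef classes are those with $\br\geq0$, and $-K_X=\sum_i\Delta_i$.
\item[(T4)] $X$ is the disjoint union of orbits $O_\sigma\cong\mathbb G_m^{n-|\sigma|}$ for $\sigma\in\Sigma$, and $\Delta_i$ is the union of those with $i\in\sigma$.
\end{itemize}

\subsection{Semi-integral curves}\label{subsec:data}

Fix a partition $I=J\sqcup\cA$, a cone $A\subset\cA$ (possibly empty), and positive integers $m_i$ for $i\in J$. Put $S=J\sqcup A$, set $m_i=1$ for $i\in A$, and let $m$ be the least common multiple of the $m_i$.

\begin{defi}
A curve $f$ is \emph{semi-integral} if
\begin{itemize}
\item for $i\in J$, every point of $f^*\Delta_i$ has multiplicity at least $m_i$;
\item for $i\in A$, the support of $f^*\Delta_i$ is contained in $\{\infty\}$;
\item for $i\notin S$, we have $f^*\Delta_i=0$.
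\end{itemize}
\end{defi}

Campana curves are the case $\cA=\emptyset$, and $\mathbb A^1$-curves are the case $m=1$. The class of a semi-integral curve lies in $\Lambda\cap\mathsf C$, where
\[
\Lambda=\{\br\in\ZZ^S\mid v(\br)=0\},\qquad \mathsf C=\Lambda_\RR\cap\RR_{\geq0}^S .
\]
Its degree against $-\big(K_X+\sum_{i\in J}(1-1/m_i)\Delta_i+\sum_{i\in\cA}\Delta_i\big)$ is
\[
L(\br)=\sum_{i\in J}r_i/m_i .
\]

We always assume that $A$ has \emph{no analytic obstruction}, meaning that every regular function on $X\setminus\bigcup_{i\notin S}\Delta_i$ is constant. This is automatic when $\cA=\emptyset$.

\begin{lemm}\label{lemm:cone}
The cone $\mathsf C$ contains a vector with all coordinates positive, the lattice $\Lambda$ has rank $b:=|S|-n\geq1$, and $L$ is positive on $\mathsf C\setminus\{0\}$.
\end{lemm}

\begin{proof}
A character that pairs non-negatively with every $v_i$, $i\in S$, is regular on $X\setminus\bigcup_{i\notin S}\Delta_i$, so it is trivial. By duality these $v_i$ generate $N_\RR$ as a cone. Writing $-\sum_{i\in S}v_i$ as a non-negative combination of them gives the required vector, and the assertion on the rank follows. A vector of $\mathsf C$ with $L=0$ is a relation among the $v_i$ with $i\in A$, and these are linearly independent.
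\end{proof}

Thus $P=\mathsf C\cap\{L=1\}$ is a compact polytope of dimension $b-1$. Define $\sr>0$ by $L(\Lambda)=\sr\ZZ$, and let $\sN(d)$ be the number of semi-integral curves of degree $\sr d$. With the volume normalized by $\Lambda$, put
\[
\alpha=b\,\sr\,\vol(\mathsf C\cap\{L\leq1\}).
\]
Write $\Lambda=\Lambda_0\oplus\ZZ\mathbf s$, where $\Lambda_0=\Lambda\cap\ker L$ and $L(\mathbf s)=\sr$. The pyramid $\mathsf C\cap\{L\leq1\}$ has base $P$ and height $1/\sr$, so $\alpha$ is the volume of $P$ normalized by $\Lambda_0$.

\subsection{Lattice points}

Let $G=\prod_{i\in S}\ZZ/m_i\ZZ$, and write $[\br]\in G$ for the class of $\br\in\ZZ^S$. The image $\Gamma_d\subset G$ of $d\mathbf s+\Lambda_0$ is a coset of the subgroup $\Gamma_0$, and it depends only on $d$ modulo $m$. For $d\geq1$ and $\bj\in\NN^S$ put
\[
R_d=\Lambda\cap\sr dP,\qquad n_\bj(d)=\#\{\br\in R_d\mid \br\geq\bj,\ [\br]=[\bj]\}.
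\]

\begin{lemm}\label{lemm:lattice}
We have $n_\bj(d)=O(d^{b-1})$ uniformly in $\bj$. For fixed $\bj$, as $d\to\infty$ in a fixed residue class modulo $m$,
\[
\frac{n_\bj(d)}{(\sr d)^{b-1}}\longrightarrow
\begin{cases}
\alpha/|\Gamma_0|&\text{if }[\bj]\in\Gamma_d,\\
0&\text{otherwise.}
\end{cases}
\]
\end{lemm}

\begin{proof}
We use the usual volume estimate. Let $\Lambda'\subset\Lambda_0$ have finite index $k$. As $t\to\infty$, any translate of $tP$ contains $(\alpha/k+o(1))t^{b-1}$ points of any translate of $\Lambda'$ lying in the same level set of $L$. Indeed, for $b\geq2$ only $O(t^{b-2})$ fundamental cells meet the boundary, and for $b=1$ the level set is a point and $\alpha=k=1$.

In particular $n_\bj(d)\leq\#R_d=O(d^{b-1})$. If $[\bj]\notin\Gamma_d$, then $n_\bj(d)=0$. Otherwise the vectors of $d\mathbf s+\Lambda_0$ with class $[\bj]$ form a translate of $\ker(\Lambda_0\to G)$, which has index $|\Gamma_0|$. By Lemma~\ref{lemm:cone} there is $\mathbf p\in\mathsf C$ with $\mathbf p\geq\bj$. For $t>L(\mathbf p)$ we have
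\[
\mathbf p+(t-L(\mathbf p))P\ \subset\ \{\br\in tP\mid\br\geq\bj\}\ \subset\ tP .
\]
Take $t=\sr d$ and apply the volume estimate to the two outer sets.
\end{proof}

\section{Rational curves on a split toric variety}

For a curve $f$, let $\br_c(f)\in\NN^I$ be the vector of multiplicities at $c$ of the divisors $f^*\Delta_i$. The class of $f$ is $\sum_c|c|\,\br_c(f)$.

\begin{lemm}\label{lemm:param}
Let $(\br_c)_c$ be a family of vectors in $\NN^I$, almost all zero. The number of curves with $\br_c(f)=\br_c$ for all $c$ is $(q-1)^n$ if
\[
\supp\br_c\in\Sigma\ \text{ for all }c\qquad\text{and}\qquad v\Big(\sum_c|c|\,\br_c\Big)=0,
\]
and it is zero otherwise.
\end{lemm}

\begin{proof}
Since $X$ is proper, curves are the same as points of $T(F)=N\otimes F^\times$. Tensoring the divisor sequence of $\PP^1$ with $N$ gives the exact sequence
\[
0\to T(\bk)\to T(F)\xrightarrow{(\ord_c)}\bigoplus_cN\xrightarrow{(\nu_c)\mapsto\sum|c|\nu_c}N\to0 .
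\]
Given $f$ and $c$, use (T1) to write $\ord_cf=v(\br)$ with $\br\in\NN^I$ supported on a maximal cone $\sigma$. On the chart (T2) of $\sigma$, the $i$th coordinate of $f$ has order $r_i\geq0$ at $c$. Hence $f(c)$ lies in this chart and $\br_c(f)=\br$. The lemma now follows from (T1) and the exact sequence, because $\#T(\bk)=(q-1)^n$.
\end{proof}

\section{Counting semi-integral curves on toric varieties}

\subsection{The zeta function}

The multiplicity vectors allowed at $\infty$ form the set
\[
\cR_\infty=\{\br\in\NN^S\mid\supp\br\in\Sigma,\text{ and }r_i\geq m_i\text{ for all }i\in\supp\br\}.
\]
Those allowed at a point $c\neq\infty$ form the set $\cR_c=\cR:=\cR_\infty\cap\NN^J$. In variables $x=(x_i)_{i\in S}$, define the formal power series
\[
\sZ_c=\sum_{\br\in\cR_c}q_c^{-L(\br)}x^{|c|\br},\qquad\sZ=\prod_c\sZ_c=\sum_{\br\in\NN^S}u(\br)x^\br .
\]
Then $q^{L(\br)}u(\br)$ counts the families of allowed vectors with $\sum_c|c|\br_c=\br$. By Lemma~\ref{lemm:param},
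\begin{equation}\label{eq:count}
q^{-\sr d}\,\sN(d)=(q-1)^n\sum_{\br\in R_d}u(\br).
\end{equation}

Let $\ell^1$ be the Banach algebra of real power series in $x$ with absolutely summable coefficients. Sending $x^\bj$ to $[\bj]$ defines a continuous ring homomorphism $\pi:\ell^1\to\RR[G]$, and $\pi(x_i^{m_i})=1$ for all $i\in S$.

\begin{prop}\label{prop:zeta}
The series $B=\sZ\cdot\prod_{i\in S}(1-x_i^{m_i})$ lies in $\ell^1$. Its image $\beta=\pi(B)$ is the absolutely convergent product $\prod_c\beta_c$, where
\begin{equation}\label{eq:beta}
\begin{aligned}
\beta_c&=(1-q_c^{-1})^{|J|}\sum_{\br\in\cR}q_c^{-L(\br)}\big[|c|\br\big]\qquad(c\neq\infty),\\
\beta_\infty&=\sum_{\br\in\cR,\ A\cup\supp\br\in\Sigma}q^{-L(\br)}[\br].
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
Unique factorization of monic polynomials gives $\prod_{c\neq\infty}(1-q_c^{-1}y^{|c|})=1-y$. Therefore $B=\prod_cB_c$ as formal series, where
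\[
B_c=\sZ_c\prod_{i\in J}\big(1-q_c^{-1}x_i^{m_i|c|}\big)\quad(c\neq\infty),\qquad B_\infty=\sZ_\infty\prod_{i\in A}(1-x_i).
\]

Let $c\neq\infty$. Apart from $0$ and the vectors $m_i\be_i$ with $i\in J$, every $\br\in\cR$ has $L(\br)\geq1+1/m$, and then $q_c^{-L(\br)}\leq(q_c/q)^{-1-1/m}q^{-L(\br)}$. Since $\sum_{\br\in\NN^J}q^{-L(\br)}$ is finite, in the norm of $\ell^1$ we have
\[
\sZ_c=1+q_c^{-1}\sum_{i\in J}x_i^{m_i|c|}+O(q_c^{-1-1/m}),\qquad\text{and hence}\qquad B_c=1+O(q_c^{-1-1/m}).
\]
There are at most $q^k$ points $c\neq\infty$ of degree $k$, so $\sum_c\|B_c-1\|$ converges.

At infinity, sum the geometric series in the variables $x_i$ with $i\in A$. This gives
\[
B_\infty=\sum_{\br\in\cR}q^{-L(\br)}x^\br\sum_{\substack{A'\subset A\\A'\cup\supp\br\in\Sigma}}\ \prod_{i\in A'}x_i\prod_{i\in A\setminus A'}(1-x_i),
\]
which lies in $\ell^1$. Thus $\prod_cB_c$ converges in $\ell^1$. Applying $\pi$ to each factor gives \eqref{eq:beta}, since at infinity only the terms with $A'=A$ survive.
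\end{proof}

\subsection{The main result}

Write $\beta(g)$ for the coefficient of $g\in G$ in $\beta$, and let
\[
\gamma(d)=\frac1{|\Gamma_0|}\sum_{g\in\Gamma_d}\beta(g)
\]
be the mean of these coefficients over $\Gamma_d$. It depends only on $d$ modulo $m$.

\begin{theo}\label{theo:main}
As $d\to\infty$,
\[
\sN(d)=\big((q-1)^n\alpha\,\gamma(d)+o(1)\big)\,q^{\sr d}(\sr d)^{b-1}.
\]
\end{theo}

\begin{proof}
Write $B=\sum_\bj a_\bj x^\bj$. Since $\sZ=B\prod_{i\in S}(1-x_i^{m_i})^{-1}$, the coefficient $u(\br)$ is the sum of the $a_\bj$ with $\bj\leq\br$ and $[\bj]=[\br]$. So \eqref{eq:count} becomes
\[
\frac{\sN(d)}{q^{\sr d}(\sr d)^{b-1}}=(q-1)^n\sum_\bj a_\bj\,\frac{n_\bj(d)}{(\sr d)^{b-1}} .
\]
Let $d\to\infty$ in a fixed residue class modulo $m$. We have $\sum_\bj|a_\bj|<\infty$, so by Lemma~\ref{lemm:lattice} and dominated convergence the sum on the right tends to
\[
\frac{\alpha}{|\Gamma_0|}\sum_{[\bj]\in\Gamma_d}a_\bj=\alpha\,\gamma(d).\qedhere
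\]
\end{proof}

\subsection{The leading constant}

\begin{prop}\label{prop:positive}
We have $\beta(g)>0$ for every $g\in G$. In particular $\gamma(d)>0$ for every $d$.
\end{prop}

\begin{proof}
By \eqref{eq:beta}, each $\beta_c$ has non-negative coefficients and $\beta_c(0)>0$. Write $g=\sum_{i\in J}[g_i\be_i]$ with $g_i\geq m_i$, so that $g_i\be_i\in\cR$. For $i\in J$ choose distinct points $c_i\neq\infty$ with $|c_i|\equiv1\bmod m$. Then $\beta_{c_i}([g_i\be_i])>0$.

Let $\beta'$ be the product of the $\beta_c$ over a finite set containing all the $c_i$, and let $\beta''$ be the product of the remaining factors. Both have non-negative coefficients, and $\beta'(g)>0$. If the finite set is large enough, then $\beta''$ is close to $1$, so $\beta''(0)>0$. Hence $\beta(g)\geq\beta'(g)\beta''(0)>0$.
\end{proof}

\section{Campana rational curves and $\mathbb A^1$-curves}

The counting is complete. It remains to express $\gamma(d)$ in terms of Tamagawa numbers in the two cases of interest.

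\subsection{Campana rational curves}\label{subsec:Campana}

Take $\cA=\emptyset$. Then $\Lambda=N_1(X)_\ZZ$, the cone $\mathsf C$ is the nef cone of curves, and $b=\rho=|I|-n$.

For $z\in T(F_c)$, let $\br(z)$ be the vector attached to $\ord_cz\in N$ by (T1). As in Lemma~\ref{lemm:param}, it lists the intersection multiplicities of $z$ with the $\Delta_i$. The local Campana points form the set $T(F_c)_\bm=\{z\mid\br(z)\in\cR\}$. Let $\mathrm dz$ be the Haar measure defined by the invariant volume form, for which $T(\fo_c)$ has volume $(1-q_c^{-1})^n$. For the metrics given by the constant model $X\times\PP^1$, the local Tamagawa measure and the local height of $\Delta_\bm$ are
\[
\mathrm d\tau_c=q_c^{-\sum_ir_i(z)}\,\mathrm dz,\qquad\mathsf H_c(\Delta_\bm,z)=q_c^{\sum_i(1-1/m_i)r_i(z)}
\]
(see \cite{CLT10, PSTVA}). Their product is $q_c^{-L(\br(z))}\mathrm dz$. The Tamagawa number twisted by a family of functions $\phi_c$ on $T(F_c)$ is
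\begin{equation}\label{eq:tau}
(1-q^{-1})^{-\rho}\prod_c(1-q_c^{-1})^{\rho}\int_{T(F_c)_\bm}\phi_c(z)\,\mathsf H_c(\Delta_\bm,z)\,\mathrm d\tau_c .
\end{equation}
For a character $\chi$ of $G$, let $\tau_\chi$ be this number for $\phi_c(z)=\chi([\br(z)])^{|c|}$. Let $\cX$ be the group of characters of $G$ that are trivial on the image of $\Lambda$. In \cite[Section 5]{CLT26} these are denoted by $\tau_{\mathbf a}$ and $\cX(T)_\bm$.

\begin{theo}\label{theo:Campana}
We have $\sN(d)\sim\mathsf c(d)\,q^{\sr d}(\sr d)^{\rho-1}$, where
\[
\mathsf c(d)=\frac{\alpha q^n}{\prod_im_i}\sum_{\chi|_{\Gamma_0}=1}\chi([\mathbf s])^{-d}\,\tau_\chi>0 .
\]
Consequently
\[
\frac1m\sum_{\ell=0}^{m-1}q^{-\sr\ell}\,\sN(md+\ell)\sim\mathsf c\,q^{\sr md}(\sr md)^{\rho-1},\qquad\mathsf c=\frac{\alpha q^n}{\prod_im_i}\sum_{\chi\in\cX}\tau_\chi>0 .
\]
\end{theo}

\begin{proof}
Extend $\chi$ linearly to $\RR[G]$. The integrand defining $\tau_\chi$ is constant on cosets of $T(\fo_c)$, so the factor at $c$ in \eqref{eq:tau} is
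\[
(1-q_c^{-1})^{|I|}\sum_{\br\in\cR}q_c^{-L(\br)}\chi([\br])^{|c|}.
\]
This equals $\chi(\beta_c)$ for $c\neq\infty$, and $(1-q^{-1})^{|I|}\chi(\beta_\infty)$ for $c=\infty$. Hence the product converges and $q^n\tau_\chi=(q-1)^n\chi(\beta)$. Since $\Gamma_d=d[\mathbf s]+\Gamma_0$, orthogonality gives
\[
\gamma(d)=\frac1{|G|}\sum_{\chi|_{\Gamma_0}=1}\chi([\mathbf s])^{-d}\chi(\beta).
\]
So $\mathsf c(d)=(q-1)^n\alpha\gamma(d)$, and the first assertion follows from Theorem~\ref{theo:main} and Proposition~\ref{prop:positive}. Each $\chi([\mathbf s])$ is an $m$th root of unity. Averaging over $d$ modulo $m$ therefore retains exactly the characters with $\chi([\mathbf s])=1$, and these form $\cX$.
\end{proof}

\subsection{$\mathbb A^1$-curves}

Now take $m=1$, and put
\[
X^\circ=X\setminus\bigcup_{i\in\cA}\Delta_i,\qquad Z^\circ=\bigcap_{i\in A}\Delta_i\setminus\bigcup_{i\notin S}\Delta_i .
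\]
By (T3), $\mathsf C$ is the face of the nef cone of curves orthogonal to the $\Delta_i$ with $i\in\cA\setminus A$. By Lemma~\ref{lemm:cone}, $\Lambda$ is the lattice of integral classes in its span. Thus $\sr$ and $\alpha$ are the constants of \cite[Section 6.3]{CLT26}. Define
\begin{equation}\label{eq:tauA}
\tau_A=(1-q^{-1})^{|A|}\,\frac{\#Z^\circ(\bk)}{q^{n-|A|}}\ \prod_{c\neq\infty}(1-q_c^{-1})^{|J|-n}\,\frac{\#X^\circ(\bk_c)}{q_c^n}.
\end{equation}
The two fractions are the Tamagawa volumes of $Z^\circ(\fo_\infty)$ and $X^\circ(\fo_c)$.

\begin{theo}\label{theo:A1}
Assume that $A$ has no analytic obstruction. Then $\tau_A>0$ and
\[
\sum_{k\leq d}\sN(k)\sim\frac{\alpha q^n\tau_A}{1-q^{-\sr}}\,q^{\sr d}(\sr d)^{b-1}.
\]
If $X^\circ$ is geometrically $\mathbb A^1$-connected, then $|J|-n=\rk\Pic(X^\circ)$, so that $b=\rk\Pic(X^\circ)+|A|$.
\end{theo}

\begin{proof}
Here $G$ is trivial and $\gamma(d)=\beta$ is a positive number. The sum of $q_c^{-L(\br)}$ over the vectors with a given support $\sigma\subset J$ is $(q_c-1)^{-|\sigma|}$. Comparing \eqref{eq:beta} with (T4), we find
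\[
\beta_c=(1-q_c^{-1})^{|J|}\,\frac{\#X^\circ(\bk_c)}{(q_c-1)^n}\quad(c\neq\infty),\qquad\beta_\infty=\frac{\#Z^\circ(\bk)}{(q-1)^{n-|A|}} .
\]
Hence $(q-1)^n\beta=q^n\tau_A$. By Theorem~\ref{theo:main}, the ratio $\sN(d-k)/\big(q^{\sr d}(\sr d)^{b-1}\big)$ is $O(q^{-\sr k})$ uniformly for $0\leq k\leq d$, and for fixed $k$ it tends to $\alpha q^n\tau_Aq^{-\sr k}$. Summing over $k$ gives the asymptotic formula.

If $X^\circ$ is geometrically $\mathbb A^1$-connected, two general geometric points lie on the image of a map $\mathbb A^1\to X^\circ_{\bar\bk}$. Units are constant along such maps, so no non-trivial character is a unit on $X^\circ$. Thus the divisor map $M\to\ZZ^J$ is injective, and its cokernel $\Pic(X^\circ)$ has rank $|J|-n$.
\end{proof}

\begin{rema}
The constant $\tau((X,D),A)$ of \cite[Proposition 6.12]{CLT26} is defined by a limit of the zeta function. Put $x_i=q^{1-t_i}$ for $i\in J$ and $x_i=q^{-t_i}$ for $i\in A$. The definition then reads
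\[
\tau((X,D),A)=(1-q^{-1})^n\lim_{x\to(1,\dots,1)}B(x)=(1-q^{-1})^n\beta,
\]
so this constant is $\tau_A$. That proposition also displays the limit as an integral. The integral gives \eqref{eq:tauA} when the measure on the stratum is read as $((1-q^{-1})/\log q)^{|A|}$ times the residue of the invariant volume form. The inverse height in the integrand converts the residue into the Tamagawa measure of $Z^\circ(\fo_\infty)$.
\end{rema}

\section{Appendix: The Campana Brauer group of a split toric variety}

We keep the notation of Section~\ref{subsec:Campana} and fix a separable closure $F^s$. The algebraic Campana Brauer group $\Br_1(X,\Delta_\bm)$ consists of the classes in $\Br(T_F)$ that vanish over $F^s$ and whose residue along each $\Delta_i$ is killed by $m_i$ (\cite[Definition 3.14]{MNS}, \cite[Definition 8.1]{CLTBT}). For such a class $\fb$, let $\hat\tau(\fb)$ be the number \eqref{eq:tau} for
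\[
\phi_c(z)=\exp\big(2\pi\sqrt{-1}\,\inv_c\fb(z)\big).
\]
By the reciprocity law it depends only on $\fb$ modulo $\Br F$.

We use three standard facts about the cyclic class $(\psi,y)$ attached to a character $\psi\in H^1(F,\QQ/\ZZ)$ and a unit $y$. They hold in every characteristic; see \cite[Chapters XII--XIV]{Serre}. Sign conventions do not affect the result.
\begin{itemize}
\item The residue of $(\psi,y)$ along $\Delta_i$ is $\ord_{\Delta_i}(y)\,\psi$.
\item For $y\in F_c^\times$ we have $\inv_c(\psi,y)=\psi(\rec_cy)$, where $\rec_c$ is the local reciprocity map.
\item The map $\rec_c$ sends $\fo_c^\times$ onto the abelian inertia group, and a uniformizer to a Frobenius element.
\end{itemize}

\begin{prop}\label{prop:Brauer}
Only finitely many classes modulo $\Br F$ have $\hat\tau(\fb)\neq0$, and
\[
\sum_{\fb\in\Br_1(X,\Delta_\bm)/\Br F}\hat\tau(\fb)=\sum_{\chi\in\cX}\tau_\chi .
\]
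\end{prop}

\begin{proof}
We have $\Pic(T_{F^s})=0$ and $F^s[T]^\times=(F^s)^\times\oplus M$. By the Hochschild--Serre spectral sequence, the group of classes on $T_F$ that vanish over $F^s$, taken modulo $\Br F$, is
\[
H^2(F,M)=\Hom_{\mathrm{cont}}\big(\Gal(F^s/F),\,M\otimes\QQ/\ZZ\big).
\]
For a basis $(y_k)$ of $M$, the homomorphism $\psi=\sum_ky_k\otimes\psi_k$ corresponds to the class $\fb_\psi=\sum_k(\psi_k,y_k)$.

The residue of $\fb_\psi$ along $\Delta_i$ is $\langle\psi,v_i\rangle$. As $\Delta_i$ is geometrically integral, $H^1(F,\QQ/\ZZ)$ injects into $H^1(F(\Delta_i),\QQ/\ZZ)$. So $\fb_\psi$ is a Campana class exactly when $\psi$ takes values in
\[
\{\mu\in\Hom(N,\QQ/\ZZ)\mid m_i\,\mu(v_i)=0\text{ for all }i\}.
\]
Since $N=\ZZ^I/\Lambda$, the formula $\chi([\br])=\exp\big(2\pi\sqrt{-1}\,\mu(v(\br))\big)$ identifies this group with $\cX$.

For $\fb_\psi$, the function
\[
\phi_c(z)=\exp\Big(2\pi\sqrt{-1}\sum_k\psi_k\big(\rec_cy_k(z)\big)\Big)
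\]
is a character of $T(F_c)$. If $\psi$ is ramified at $c$, this character is non-trivial on $T(\fo_c)$. The set $T(F_c)_\bm$ and the measure $q_c^{-L(\br(z))}\mathrm dz$ are invariant under $T(\fo_c)$, so the integral at $c$ vanishes and $\hat\tau(\fb_\psi)=0$.

If $\psi$ is unramified everywhere, it factors through $\Gal(\bar\bk/\bk)$, because $\PP^1_{\bar\bk}$ is simply connected. It is then determined by the image $\mu$ of the $q$-power Frobenius, which may correspond to any $\chi\in\cX$. The Frobenius at $c$ maps to $|c|\mu$, so
\[
\phi_c(z)=\exp\big(2\pi\sqrt{-1}\,|c|\,\mu(\ord_cz)\big)=\chi([\br(z)])^{|c|}.
\]
Hence $\hat\tau(\fb_\psi)=\tau_\chi$, and each $\chi\in\cX$ occurs exactly once.
\end{proof}

\begin{thebibliography}{PSTVA}

\bibitem[BT98]{BT98} V.~Batyrev and Yu.~Tschinkel. Manin's conjecture for toric varieties. \emph{J. Algebraic Geom.} 7 (1998), 15--53.

\bibitem[Bou03]{Bou03} D.~Bourqui. Fonction z\^eta des hauteurs des vari\'et\'es toriques d\'eploy\'ees dans le cas fonctionnel. \emph{J. Reine Angew. Math.} 562 (2003), 171--199.

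\bibitem[Bou11]{Bou11} D.~Bourqui. Asymptotic behaviour of rational curves. arXiv:1107.3824.

\bibitem[Bre01]{Bre01} R.~de la Bret\`eche. Compter des points d'une vari\'et\'e torique. \emph{J. Number Theory} 87 (2001), 315--331.

\bibitem[CLT10]{CLT10} A.~Chambert-Loir and Yu.~Tschinkel. Igusa integrals and volume asymptotics in analytic and adelic geometry. \emph{Confluentes Math.} 2 (2010), 351--429.

\bibitem[CLT26]{CLT26} Q.~Chen, B.~Lehmann and S.~Tanimoto. Manin's conjecture for semi-integral curves and $\mathbb A^1$-connectedness. arXiv:2605.19898.

\bibitem[CLTBT]{CLTBT} D.~Chow, D.~Loughran, R.~Takloo-Bighash and S.~Tanimoto. Campana points on wonderful compactifications. \emph{Math. Ann.} 394 (2026), article 69.

\bibitem[Cox95]{Cox95} D.~Cox. The functor of a smooth toric variety. \emph{Tohoku Math. J.} 47 (1995), 251--262.

\bibitem[CLS11]{CLS} D.~Cox, J.~Little and H.~Schenck. \emph{Toric varieties}. Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

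\bibitem[Fai25]{Faisant} L.~Faisant. Motivic counting of rational curves with tangency conditions via universal torsors. arXiv:2502.11704.

\bibitem[FMT89]{FMT} J.~Franke, Yu.~Manin and Yu.~Tschinkel. Rational points of bounded height on Fano varieties. \emph{Invent. Math.} 95 (1989), 421--435.

\bibitem[Lou18]{Loughran} D.~Loughran. The number of varieties in a family which contain a rational point. \emph{J. Eur. Math. Soc.} 20 (2018), 2539--2588.

\bibitem[MNS22]{MNS} V.~Mitankin, M.~Nakahara and S.~Streeter. Semi-integral Brauer--Manin obstruction and quadric orbifold pairs. arXiv:2209.15582.

\bibitem[Moe25]{Moerman} B.~Moerman. $\mathcal M$-points of bounded height on toric varieties. arXiv:2512.16746.

\bibitem[Pey95]{Peyre} E.~Peyre. Hauteurs et mesures de Tamagawa sur les vari\'et\'es de Fano. \emph{Duke Math. J.} 79 (1995), 101--218.

\bibitem[PS24]{PS24} M.~Pieropan and D.~Schindler. Hyperbola method on toric varieties. arXiv:2001.09815.

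\bibitem[PSTVA]{PSTVA} M.~Pieropan, A.~Smeets, S.~Tanimoto and A.~V\'arilly-Alvarado. Campana points of bounded height on vector group compactifications. \emph{Proc. Lond. Math. Soc.} 123 (2021), 57--101.

\bibitem[Sal98]{Sal98} P.~Salberger. Tamagawa measures on universal torsors and points of bounded height on Fano varieties. \emph{Ast\'erisque} 251 (1998), 91--258.

\bibitem[San23]{Santens} T.~Santens. Manin's conjecture for integral points on toric varieties. arXiv:2312.13914.

\bibitem[Ser79]{Serre} J.-P.~Serre. \emph{Local fields}. Graduate Texts in Mathematics 67, Springer, 1979.

\bibitem[SS24]{SS24} A.~Shute and S.~Streeter. Semi-integral points of bounded height on toric varieties. Preprint, 2024.

\bibitem[Wil24]{Wilsch} F.~Wilsch. Integral points of bounded height on a certain toric variety. \emph{Trans. Amer. Math. Soc. Ser. B} 11 (2024).

\bibitem[Win43]{Wintner} A.~Wintner. \emph{Eratosthenian averages}. Waverly Press, Baltimore, 1943.

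\end{thebibliography}

\end{document}
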